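# Time-uniform log-Sobolev inequalities and $W_\infty$ contraction at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monmarché, Ren and Wang proved a time-uniform log-Sobolev inequality for time-inhomogeneous diffusions that are contractive at infinity, provided the noise is large. We remove the condition on the noise. Our constants are explicit and dimension-free, the drift may be discontinuous, and the transition kernels satisfy the stronger Gaussian isoperimetric inequality. We also prove exponential contraction in $W_p$ for all $p\in[1,\infty]$ at every temperature. For one-sided Lipschitz drifts we determine the sharp low-temperature growth rate of the log-Sobolev constant.

## 1. Introduction

Let $\sigma>0$ and let $b:[0,\infty)\times\mathbb R^d\to\mathbb R^d$ be Borel and locally bounded. Consider
$$dX_t=b_t(X_t)\,dt+\sqrt2\,\sigma\,dB_t,\tag{1}$$
with transition kernels $P_{s,t}$ and laws $m_t=m_0P_{0,t}$. Let $C_{LS}(\mu)$ be the best constant in the log-Sobolev inequality (LSI)
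$$\operatorname{Ent}_\mu(f^2)\le C\,\mu(|\nabla f|^2),\qquad f\in C^1_b(\mathbb R^d).$$

We say that $b$ has *profile* $\omega$ if
$$\langle b_t(x)-b_t(y),x-y\rangle\le \omega(|x-y|)\,|x-y|\qquad\text{for all }t,x,y.$$
Our main hypothesis is that $b$ has profile $K-\rho r$, with $K\ge0$ and $\rho>0$. It holds with $K=(L+\rho)R$ under the usual condition
$$\langle b_t(x)-b_t(y),x-y\rangle\le\begin{cases}L|x-y|^2,&|x-y|<R,\\-\rho|x-y|^2,&|x-y|\ge R,\end{cases}\tag{2}$$
where $L,R,\rho>0$. Adding to $b$ any measurable field bounded by $\beta$ only replaces $K$ by $K+2\beta$.

### Known results

**Time-uniform LSI.** Monmarché, Ren and Wang [MRW, Theorem 1.3] prove that $\sup_tC_{LS}(m_t)<\infty$ when $C_{LS}(m_0)<\infty$, under three assumptions:

- a stronger form of (2), with contraction as soon as one of the two points lies outside a fixed ball;
- a time-uniform upper bound on $-x\cdot b_t(x)$ on a ball;
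- a high-temperature condition $\sigma\ge\sigma_0$.

Their constants depend on $d$. They point out that the known low-temperature argument does not clearly adapt to time-dependent drifts. Their Theorem 1.4 has no temperature threshold, but needs a differentiable perturbation of a reference drift, with conditions on its divergence and on the initial density.

**Invariant measures.** For time-independent drifts that are contractive at infinity, the invariant measure satisfies an LSI at every temperature; see Wang [W20] and Huang, Kopfer and Ren [HKR], and also [MW]. The proofs in [W20, HKR] combine hyperboundedness with a spectral criterion or a weak Poincaré inequality. Dimension-free constants are available for gradient drifts; see for example [CE].

**Wasserstein contraction.** Under (2), Eberle [Eb] proved exponential contraction in $W_1$. For $p>1$, Luo and Wang [LW] obtained a bound with an additional term $W_p^{1/p}$, which is not a contraction. Contraction for $p>1$ is known under stronger confinement, of ultracontractive type [W20], at high temperature [M23], and under a Feynman–Kac eigenvalue condition [M26]. The 2026 paper [M26] leaves the low-temperature case open even for $p=2$ and gradient drifts, and suggests that contraction could fail there. Long-time Harnack inequalities without global dissipativity are proved in [LuW].

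### New results

Let $\Phi$ be the standard normal distribution function. Put $A^r=\{x:\operatorname{dist}(x,A)\le r\}$ and
$$p\oplus c=\Phi(\Phi^{-1}(p)+c),\qquad p\in[0,1].$$
A probability measure $\mu$ satisfies the *Gaussian isoperimetric inequality* $\mathrm{GI}(C)$ if $\mu(A^r)\ge\mu(A)\oplus (r/C)$ for all closed $A$ and all $r>0$.

**Theorem 1.** *Let $b$ have profile $K-\rho r$ and let $\sigma>0$ be arbitrary. Set $\kappa=K/(\sigma\sqrt\rho)$ and*
$$\Gamma=\frac{\sigma}{\sqrt\rho}\,e^{5\kappa+\frac43\kappa^2},\qquad M=2e^{8\kappa+\frac32\kappa^2},\qquad \lambda=\frac{\rho}{1+\sqrt{\pi/2}\,\kappa\, e^{\kappa^2/8}}.$$
*Then the following hold for all $0\le s<t$.*

*(a) Every $P_{s,t}(x,\cdot)$ satisfies $\mathrm{GI}(\Gamma)$, and hence an LSI with constant $2\Gamma^2$.*

*(b) For all $p\in[1,\infty]$, all probability measures $\mu,\nu$ and all $f\in C_b^1$,*
$$W_p(\mu P_{s,t},\nu P_{s,t})\le Me^{-\lambda(t-s)}W_p(\mu,\nu),\qquad |\nabla P_{s,t}f|\le Me^{-\lambda(t-s)}P_{s,t}|\nabla f|.$$

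*(c) $C_{LS}(m_t)\le 2\Gamma^2+M^2e^{-2\lambda t}\,C_{LS}(m_0)$.*

Here $|\nabla P_{s,t}f|$ denotes the pointwise Lipschitz constant. As $\kappa\to0$ we have $2\Gamma^2=(1+O(\kappa))\,2\sigma^2/\rho$, and $2\sigma^2/\rho$ is the exact equilibrium constant for $b(x)=-\rho x$. So (c) also recovers the asymptotically Gaussian constant of [MRW], with a rate and uniformly in $d$.

For a profile $\omega$, let $C^*_\omega(\sigma)$ be the supremum of $C_{LS}(P_{s,t}(x,\cdot))$ over all dimensions, all drifts with profile $\omega$, and all $s,t,x$. If $b$ also has profile $\omega$, the proof of (c) allows $C^*_\omega(\sigma)$ in place of $2\Gamma^2$.

**Theorem 2.** *Let $\omega$ be continuous on $[0,\infty)$ with $\omega(r)\le K-\rho r$, and put $\mathcal E=\frac14\int_0^\infty\omega_+(r)\,dr$.*

*(a) If $\omega(r)\le Lr$ for some $L>0$, then $\limsup_{\sigma\to0}\sigma^2\log C^*_\omega(\sigma)\le\mathcal E$.*

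*(b) If $\omega$ is concave, $\omega(0)\ge0$ and $\mathcal E>0$, then $\liminf_{\sigma\to0}\sigma^2\log C^*_\omega(\sigma)\ge\mathcal E$.*

*(c) For the class of drifts satisfying (2), the corresponding supremum satisfies*
$$\lim_{\sigma\to0}\sigma^2\log C^*(\sigma)=LR^2/8.$$

For $\omega=K-\rho r$, part (b) gives the lower bound $e^{(1+o(1))\kappa^2/8}$. Thus the exponent in $\Gamma$ must be of order $\kappa^2$. The numerical coefficients in Theorem 1 are not claimed to be optimal.

### Consequences

1. If $b$ is time-independent, its invariant measure has $C_{LS}\le2\Gamma^2$, without reversibility. Indeed, by (b) it is the weak limit of $P_{0,t}(x,\cdot)$.
2. Theorem 1(c) applies to the law of any McKean–Vlasov diffusion whose drift $F(\cdot,m_t)$ has profile $K-\rho r$. This covers a confinement satisfying (2) with any bounded measurable interaction, even in the presence of phase transitions. It verifies the LSI hypothesis of Lacker and Le Flem [LL]; their smallness condition is still needed to deduce propagation of chaos.
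3. For the logarithmic and Riesz flows of [MRW, Section 4], a bounded initial density gives a uniformly bounded interaction field [MRW, Propositions 4.2 and 4.3]. The uniform LSI therefore holds for every bounded $m_0$ satisfying an LSI. Their Theorem 4.6 requires $\log m_0+U$ to be Lipschitz, where $U$ is the confining potential.

### Method and credit

The key step, Lemma 3, shows that the total variation bound given by reflection coupling also bounds the increments of $\Phi^{-1}(P_{s,t}f)$. The resulting Lipschitz constant has exactly the Gaussian singularity at short times, and this forces isoperimetry.

Several ideas come from earlier work. Under curvature bounds, the Lipschitz estimate for $\Phi^{-1}(P_tf)$ is due to Bakry and Ledoux [BL], and it is combined with isoperimetry to compare kernels in [BGL15]. The two-point maximum principle follows [AC, PP]; see also [Co]. The martingale step is in the spirit of Eldan [El]. Upgrading concentration to isoperimetry is in the spirit of Milman [Mi]. The route from a Harnack inequality to a defective LSI in Section 6 is Wang's [W97].

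## 2. Preliminaries

Write $\varphi=\Phi'$, $\bar\Phi=1-\Phi$ and $I=\varphi\circ\Phi^{-1}$, so that $II''=-1$. The function $H=\varphi/\bar\Phi$ satisfies $H(0)=\sqrt{2/\pi}$ and $0<H'<1$. Throughout, $G$ is a standard normal variable.

Let $\mu^+(A)=\liminf_{r\downarrow0}(\mu(A^r)-\mu(A))/r$. The increments of a nondecreasing function dominate the integral of its derivative. Applying this to $\Phi^{-1}\circ N$, where $N(r)=\mu(A^r)$, shows that $\mathrm{GI}(C)$ holds as soon as
$$I(N(r))\le CN'(r)\quad\text{for every closed $A$ and a.e. }r>0.\tag{3}$$
In particular it holds if $I(\mu(A))\le C\mu^+(A)$ for all closed $A$.

If every $P(x,\cdot)$ satisfies $\mathrm{GI}(C)$, Fatou's lemma gives, for any probability measure $\nu$ and closed $A$,
$$\nu\big(I(P1_A)\big)\le C\,(\nu P)^+(A).\tag{4}$$

We use the following published results.

- **(F1)** [BM, BL] For absolutely continuous $\mu$, $\mathrm{GI}(C)$ implies $C_{LS}(\mu)\le2C^2$.
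- **(F2)** [Bob] For Lipschitz $g:\mathbb R\to[0,1]$, one has $I(\mathbb Eg(G))\le\mathbb E\sqrt{I(g(G))^2+g'(G)^2}$.
- **(F3)** [Bor] If a Borel set $E$ of paths has Wiener measure $p$, then $E+\{h:h(0)=0,\ \|\dot h\|_{L^2}\le r\}$ has inner Wiener measure at least $p\oplus r$.
- **(F4)** [St] If $\mu(A)\le\nu(A^r)$ for all closed $A$, then $\mu$ and $\nu$ have a coupling with $|X-Y|\le r$ almost surely.
- **(F5)** [BS, Corollary 3.7] Let $dY_t=\beta_t\,dt+\sqrt2\,dB_t$, with $\beta$ progressively measurable and $|\beta|\le\delta$. Then there is a Borel $\hat b$ with $|\hat b|\le\delta$ such that a weak solution of $d\hat Y_t=\hat b_t(\hat Y_t)\,dt+\sqrt2\,dB_t$ has the same one-time marginals as $Y$.
- **(F6)** [BGL14, Proposition 5.1.3] Suppose that $\operatorname{Ent}_\mu(f^2)\le C_1\mu(|\nabla f|^2)+C_2\mu(f^2)$ and $\operatorname{Var}_\mu f\le C_P\mu(|\nabla f|^2)$ for all $f$. Then $C_{LS}(\mu)\le C_1+(C_2+2)C_P$.

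**Well-posedness and smoothing.** Every drift below has a profile of at most linear growth. Hence $\langle b_t(x),x\rangle\le C(1+|x|^2)$ locally uniformly in time. By Girsanov's theorem and localization, (1) is weakly well posed and non-explosive, and its transition kernels have densities [SV].

Put $b_t=b_0$ for $t<0$ and mollify $b$ in $(t,x)$. The resulting smooth drifts $b^n$ have every profile that $b$ has, and converge to $b$ almost everywhere and locally boundedly. Stop both diffusions at the exit time $\zeta$ from a ball. The relative entropy of the stopped laws is
$$\frac1{4\sigma^2}\,\mathbb E\int_s^{t\wedge\zeta}|b_u-b^n_u|^2(X_u)\,du,$$
which tends to $0$. By Pinsker's inequality and non-explosion, $P^n_{s,t}(x,\cdot)\to P_{s,t}(x,\cdot)$ in total variation. We may therefore assume $b$ smooth when proving inequalities between values of $P_{s,t}$ on bounded functions.

For smooth $b$ and $f\in C_b$, the function $P_{T-t,T}f(x)$ is continuous in $(t,x)$. For $t>0$ it is a classical solution of Kolmogorov's equation.

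**Scaling.** The process $X/\sigma$ solves (1) with $\sigma=1$. If $b$ has profile $K-\rho r$, then $\sqrt\rho\,X_{t/\rho}/\sigma$ solves (1) with $\sigma=1$ and profile $\kappa-r$.

## 3. The comparison lemma

For $p,q\in(0,1)$ define
$$\mathcal D(p,q)=2\Phi\Big(\frac{\Phi^{-1}(p)-\Phi^{-1}(q)}2\Big)-1.$$
Among intervals of a given length, the centred one has the largest Gaussian measure. Hence $p-q\le\mathcal D(p,q)<1$ for $p\ge q$. Primes denote derivatives in $r$.

**Lemma 3.** *Let $b$ have a profile $\omega$ of at most linear growth, and let $P=P_{T-\tau,T}$. Let $v\in C^{1,2}([0,\tau]\times[0,\infty))$ satisfy $v\ge0$, $v'\ge0$, $\|v'\|_\infty<\infty$, and*
$$\partial_tv\ge4\sigma^2v''+\omega v'\qquad\text{wherever }r>0\text{ and }v<1.\tag{5}$$
*Let $f$ be continuous with values in a compact subset of $(0,1)$. If $\mathcal D(f(x),f(y))\le v(0,|x-y|)$ for all $x,y$, then*
$$\mathcal D(Pf(x),Pf(y))\le v(\tau,|x-y|)\qquad\text{for all }x,y.$$
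*If also $v(\tau,0)=0$, then $\Phi^{-1}(Pf)$ is Lipschitz with constant $\sqrt{2\pi}\,v'(\tau,0)$.*

*Proof.* We may take $\sigma=1$ and $b$ smooth. The function $U(t,x)=\Phi^{-1}(P_{T-t,T}f(x))$ is bounded and solves
$$\partial_tU=\Delta U+b\cdot\nabla U-U|\nabla U|^2,\qquad b=b_{T-t}.\tag{6}$$
For $\eta,\gamma>0$ set
$$\Theta=\tfrac12\big(U(t,x)-U(t,y)\big),\qquad Z=2\Phi(\Theta)-1,\qquad\chi=\eta e^{\gamma t}(1+|x|^2+|y|^2).$$
Suppose that $Z-v(t,|x-y|)-\chi$ is positive somewhere on $[0,\tau]\times\mathbb R^{2d}$. It then attains a positive maximum. At the maximum we have $t>0$, $\Theta>0$, $x\ne y$, $v<1$ and $\chi<1$. Below, $C$ denotes constants independent of $\eta$ and $\gamma$.

At this point write $r=|x-y|$, $e=(x-y)/r$, $\xi=\nabla U(x)$, $\zeta=\nabla U(y)$, $\tilde\eta=\eta e^{\gamma t}$ and $\phi=\varphi(\Theta)$. Note that $\phi\ge\varphi(\|U\|_\infty)>0$. The first-order conditions are
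$$\phi\,\xi=v'e+2\tilde\eta x,\qquad\phi\,\zeta=v'e-2\tilde\eta y.\tag{7}$$
Since $v'\ge0$, they give
$$\phi\,\big(b(x)\cdot\xi-b(y)\cdot\zeta\big)\le\omega(r)v'+C\chi.\tag{8}$$

Let $O=\mathrm{Id}-2ee^\top$, and let $(e_i)$ be an orthonormal basis with $e_1=e$. Sum the second-order conditions in the directions $(e_i,Oe_i)$. Only the first direction changes $x-y$, so
$$\phi\Big(\Delta U(x)-\Delta U(y)-\frac\Theta2|\xi-O\zeta|^2\Big)\le4v''+4d\tilde\eta.$$
Since $\Theta>0$, it follows that
$$\phi\,\big(\Delta U(x)-\Delta U(y)\big)\le4v''+C\chi+\phi\,\Theta\,(|\xi|^2+|\zeta|^2).\tag{9}$$

The last term almost cancels the nonlinearity in (6):
$$\Theta(|\xi|^2+|\zeta|^2)-U(x)|\xi|^2+U(y)|\zeta|^2=\frac{U(x)+U(y)}2\,(|\zeta|^2-|\xi|^2).\tag{10}$$
Indeed, (7) and $\tilde\eta|x\pm y|\le\chi<1$ give $\phi|\xi-\zeta|\le2\chi$ and $\phi|\xi+\zeta|\le2\|v'\|_\infty+2$. So the right side of (10) is at most $C\chi$.

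The condition in time at the maximum, together with (6) and (8)–(10), now yields
$$\partial_tv+\gamma\chi\le\partial_tZ=\phi\,\big(\partial_tU(x)-\partial_tU(y)\big)\le4v''+\omega v'+C\chi.$$
For $\gamma>C$ this contradicts (5). Fix such a $\gamma$ and let $\eta\to0$ to obtain the first claim.

If $v(\tau,0)=0$, then for small $r$ the function $\Phi^{-1}(Pf)$ has modulus of continuity
$$2\Phi^{-1}\Big(\frac{1+v(\tau,r)}2\Big)=\sqrt{2\pi}\,v'(\tau,0)\,r+o(r).$$
Subdividing segments gives the second claim. ∎

## 4. Finite-time estimates

**Proposition 4.** *Let $\sigma=1$, and let $b$ have profile $K+Lr$ with $K\ge0$ and $L\in\mathbb R$. Put*
$$S_t^2=2\int_0^te^{2Lu}du,\qquad\alpha_t=\frac{e^{Lt}}{S_t},\qquad k=\sqrt{\pi/8}\,K,\qquad\Pi_\tau=\exp\Big(2k\int_0^\tau\alpha_t\,dt+k^2\tau\Big).$$
*Let $P=P_{T-\tau,T}$ with $\tau>0$. For all Borel $f:\mathbb R^d\to[0,1]$ and all $x,y$:*

*(i) $Pf(x)\le Pf(y)\oplus\big((\alpha_\tau+k)|x-y|\big)$;*

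*(ii) $Pf(x)\le Pf(y)\oplus\big(\alpha_\tau\,(|x-y|+K\int_0^\tau e^{-Lu}du)\big)$;*

*(iii) $P(x,\cdot)$ satisfies $\mathrm{GI}(S_\tau\Pi_\tau)$.*

By (i), $P$ maps bounded Borel functions to continuous functions. If $L\le0$, then $\alpha_t\le(2t)^{-1/2}$, and so
$$\Pi_\tau\le\exp\big(K\sqrt{\pi\tau}+\tfrac\pi8K^2\tau\big).\tag{11}$$

*Proof.* By density in $L^1(P(x,\cdot)+P(y,\cdot))$, it suffices to prove (i) and (ii) for $f=\Phi(F)$ with $F$ bounded and $\Lambda$-Lipschitz. We may assume $\Lambda>0$ and $\Lambda^2>L$. Set
$$a(t)=e^{Lt}(\Lambda^{-2}+S_t^2)^{-1/2}\le\alpha_t.$$
Then $a(0)=\Lambda$ and $\dot a=La-a^3$, so $a$ is decreasing. Moreover
$$\exp\int_0^\tau a(t)^2\,dt=\sqrt{1+\Lambda^2S_\tau^2}.\tag{12}$$

(i) Fix $t_1\in(0,\tau]$ and let $\varepsilon=K/a(t_1)$. For $t\le t_1$ define
$$v(t,r)=1-\frac{\bar\Phi\big((a(t)r+\varepsilon)/2\big)}{\bar\Phi(\varepsilon/2)}.$$
We have $\partial_tv=(L-a^2)rv'$ and $4v''=-a(ar+\varepsilon)v'$. Therefore
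$$\partial_tv-4v''-(K+Lr)v'=(a\varepsilon-K)v'\ge0.$$
Log-concavity of $\bar\Phi$ gives $v(0,r)\ge2\Phi(\Lambda r/2)-1$, so Lemma 3 applies. It shows that $\Phi^{-1}(P_{T-t_1,T}f)$ is Lipschitz with constant
$$\sqrt{2\pi}\,\frac{a(t_1)}2\,H(\varepsilon/2)\le a(t_1)+k,\tag{13}$$
where we used $H(z)\le\sqrt{2/\pi}+z$ for $z\geq0$. Taking $t_1=\tau$ proves (i).

(ii) Let $c(t)=K\int_0^te^{-Lu}du$ and $v(t,r)=2\Phi\big(a(t)(r+c(t))/2\big)-1$. Then
$$\partial_tv-4v''-(K+Lr)v'=(\dot c+Lc-K)v'=0,$$
and Lemma 3 gives (ii).

(iii) Take $b$ smooth and $f=\Phi(F)$ as above, and start $X$ from $x$ at time $T-\tau$. The martingale $Y_t=P_{t,T}f(X_t)$ stays in a compact subset of $(0,1)$. By (13),
$$d\langle Y\rangle_t\le2\big(a(T-t)+k\big)^2I(Y_t)^2\,dt.$$
Itô's formula and $II''=-1$ give
$$\frac d{dt}\,\mathbb EI(Y_t)\ge-\big(a(T-t)+k\big)^2\,\mathbb EI(Y_t).$$
Integrating and using (12), we find
$$I\big(P(\Phi(F))\big)\le\sqrt{1+\Lambda^2S_\tau^2}\;\Pi_\tau\,P(\varphi(F)).\tag{14}$$
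This extends to general $b$ by smoothing, and to unbounded $\Lambda$-Lipschitz $F$ by truncation.

Let $A$ be closed and nonempty, let $N(r)=P(x,A^r)$, and let $r>0$ be a point where $N$ is differentiable. Take $F=\Lambda(r-\operatorname{dist}(\cdot,A))$. As $\Lambda\to\infty$,
$$P(\Phi(F))(x)\to N(r),\qquad\Lambda\,P(\varphi(F))(x)=\int\Lambda\varphi(\Lambda(r-z))\,dN(z)\to N'(r).$$
So (14) gives (3) with $C=S_\tau\Pi_\tau$. ∎

## 5. Proof of Theorem 1

By scaling, we take $\sigma=\rho=1$ and $K=\kappa$. The constant in Proposition 4(iii) grows with $\tau$, so we use it only on the last unit of time. For the earlier part, a coarse estimate suffices.

**Lemma 5.** *Let $\nu=P_{s,t}(x,\cdot)$. Then $\nu(A^{r+\kappa})\ge\nu(A)\oplus r$ for all closed $A$ and $r\ge0$.*

*Proof.* Take $b$ smooth, and let $X^w$ be the pathwise solution driven by a continuous path $w$. The profile bound, applied to the pair of points $X^w$ and $\sqrt2w$, rules out explosion. For a Cameron–Martin path $h$, the distance $z_u=|X_u^{w+h}-X_u^w|$ satisfies $z_s=0$ and
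$$\dot z\le\kappa-z+\sqrt2\,|\dot h|\quad\text{a.e.}$$
By Grönwall's lemma and Cauchy–Schwarz, $z_t\le\kappa+\|\dot h\|_{L^2}$. Now apply (F3) to $\{w:X^w_t\in A\}$. ∎

**Lemma 6.** *Let $q:\mathbb R\to\mathbb R$ be Borel, with $|q(z)-q(z')|\le a|z-z'|+\delta$ for all $z,z'$, where $a,\delta\ge0$. Then*
$$I\big(\mathbb E\Phi(q(G))\big)\le\sqrt{1+a^2\big(1+\sqrt{\pi/2}\,\delta\big)^2}\;e^{\sqrt{2\pi}\,\delta+\frac\pi4\delta^2}\;\mathbb E\varphi(q(G)).$$

*Proof.* The function $q_1(z)=\frac\delta2+\inf_{z'}\{q(z')+a|z-z'|\}$ is $a$-Lipschitz, and $|q-q_1|\le\delta/2$. With $B$ independent of $G$, let
$$Y_t=q_1(G)+2t\,(q-q_1)(G)+\sqrt2\,B_t.$$
Then $Y_{1/2}$ is $q(G)$ plus an independent standard normal variable. So its law $\mu$ satisfies, for $A=[0,\infty)$,
$$\mu(A)=\mathbb E\Phi(q(G)),\qquad\mu^+(A)=\mathbb E\varphi(q(G)).$$

By (F5), $\mu=\operatorname{Law}(q_1(G))\,Q$, where $Q$ is the kernel over $[0,\frac12]$ of a diffusion whose drift is bounded by $\delta$. Apply Proposition 4 to $Q$ with $K=2\delta$, $L=0$ and $\tau=\frac12$, so that $S_\tau=\alpha_\tau=1$.

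By part (i), the function $g=(Q1_A)\circ q_1$ satisfies $|g'|\le a(1+\sqrt{\pi/2}\,\delta)\,I(g)$. Hence (F2) gives
$$I(\mu(A))\le\sqrt{1+a^2\big(1+\sqrt{\pi/2}\,\delta\big)^2}\;\mathbb EI(g(G)).$$
By part (iii), (11) and (4), we have $\mathbb EI(g(G))\le e^{\sqrt{2\pi}\delta+\pi\delta^2/4}\mu^+(A)$. ∎

In the rest of this section, Proposition 4 is used with $K=\kappa$ and $L=-1$. We write $\theta=e^{-1}$ and $S=S_1=\sqrt{1-\theta^2}$.

### Proof of (a)

If $t-s\le1$, Proposition 4(iii) and (11) give the claim. Otherwise write $\mu=P_{s,t}(x,\cdot)=\nu P$, with $\nu=P_{s,t-1}(x,\cdot)$ and $P=P_{t-1,t}$.

Let $A$ be closed with $0<\mu(A)<1$. By Proposition 4(i) and (ii), the function $U=\Phi^{-1}(P1_A)$ is finite and continuous, and
$$|U(y)-U(y')|\le\frac{\theta|y-y'|+(1-\theta)\kappa}S.$$
Let $q(z)=\min\{c:\nu(U\le c)\ge\Phi(z)\}$, so that $q(G)$ has the law of $U$ under $\nu$.

By Lemma 5, the set $\{U\le q(z)\}^{r+\kappa}$ has $\nu$-measure at least $\Phi(z+r)$. On this set, $U\le q(z)+(\theta r+\kappa)/S$. Hence
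$$0\le q(z+r)-q(z)\le\frac\theta S\,r+\frac\kappa S\qquad(r\ge0).$$

Now $\mathbb E\Phi(q(G))=\mu(A)$. Also, by (4),
$$\mathbb E\varphi(q(G))=\nu(I(P1_A))\le S\,\Pi_1\,\mu^+(A).$$
Apply Lemma 6 with $a=\theta/S$ and $\delta=\kappa/S$. Use (11) and the bound $\sqrt{S^2+\theta^2(1+u)^2}\le1+\theta u\le e^{\theta u}$ for $u\ge0$. We obtain $I(\mu(A))\le e^{c_1\kappa+c_2\kappa^2}\mu^+(A)$, where
$$c_1=\sqrt\pi+\frac{\sqrt{2\pi}+\theta\sqrt{\pi/2}}S<4.97,\qquad c_2=\frac\pi8+\frac\pi{4S^2}<1.31.$$
This proves $\mathrm{GI}(\Gamma)$. The LSI follows from (F1). ∎

### Proof of (b)

Let $P=P_{s,t}$ and $\tau=t-s$. Suppose that every $P(y,\cdot)$ satisfies $\mathrm{GI}(C)$, and that
$$P(x,A)\le P(y,A)\oplus(\ell|x-y|)\qquad\text{for all closed }A\text{ and all }x,y.\tag{15}$$
Then $P(x,A)\le P(y,A^{C\ell|x-y|})$, so (F4) gives
$$W_\infty\big(P(x,\cdot),P(y,\cdot)\big)\le C\ell\,|x-y|.\tag{16}$$
We show that one can take $C\ell\le Me^{-\lambda\tau}$.

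If $\tau\le1$, Proposition 4 and $\lambda\le1$ give
$$C\ell=(e^{-\tau}+kS_\tau)\,\Pi_\tau\le e^{-\tau}(1+ek)\,\Pi_1\le Me^{-\lambda\tau}.$$

If $\tau>1$, take $C=\Gamma$. Define $h$ by $h(0)=0$ and
$$h'(r)=1+\frac{\kappa}{2H((r-\kappa)/2)}.$$
Since $H$ is increasing, $1\le h'\le h'(0)\le1/\lambda$. The identity $(1/H)'(z)=z/H(z)-1$ gives
$$4h''+(\kappa-r)h'=-r\le-\lambda h.$$

Let $f$ be Borel with values in a compact subset of $(0,1)$, and let $g=P_{t-1,t}f$. By Proposition 4(i), $\Phi^{-1}(g)$ is Lipschitz with constant $\ell_1=\theta/S+k$. Thus
$$\mathcal D(g(x),g(y))\le\frac{\ell_1|x-y|}{\sqrt{2\pi}}\le\frac{\ell_1h(|x-y|)}{\sqrt{2\pi}}.$$
Apply Lemma 3 to $P_{s,t-1}$ and $g$, with $v(u,r)=\ell_1e^{-\lambda u}h(r)/\sqrt{2\pi}$. Letting $f\to1_A$ gives (15) with $\ell=\ell_1\lambda^{-1}e^{-\lambda(\tau-1)}$. Therefore
$$C\ell\,e^{\lambda\tau}\le\frac{\Gamma\,(1+ek)}{S\lambda}\le\frac1S\exp\Big(\big(5+e\sqrt{\pi/8}+\sqrt{\pi/2}\big)\kappa+\big(\tfrac43+\tfrac18\big)\kappa^2\Big)\le M.$$

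Put $c=Me^{-\lambda\tau}$. Integrating a measurable choice of the couplings in (16) against any coupling of $\mu$ and $\nu$ gives the $W_p$ bound. The same couplings give
$$|Pf(x)-Pf(y)|\le c\,|x-y|\int\sup_{|z'-z|\le c|x-y|}|\nabla f(z')|\;P(x,dz).$$
Letting $y\to x$ gives the gradient bound. ∎

### Proof of (c)

Let $P=P_{0,t}$ and $c=Me^{-\lambda t}$. We use the decomposition
$$\operatorname{Ent}_{\nu P}(f^2)=\int\operatorname{Ent}_{P(x,\cdot)}(f^2)\,\nu(dx)+\operatorname{Ent}_\nu\big(P(f^2)\big)\tag{17}$$
with $\nu=m_0$. By (a), the first term is at most $2\Gamma^2m_t(|\nabla f|^2)$.

By (b) and Cauchy–Schwarz, the bounded Lipschitz function $g=\sqrt{P(f^2)+\eta}$ satisfies $|\nabla g|^2\le c^2P(|\nabla f|^2)$. The right side is bounded and continuous. Applying the LSI for $m_0$ to mollifications of $g$ therefore gives
$$\operatorname{Ent}_{m_0}(g^2)\le c^2\,C_{LS}(m_0)\,m_t(|\nabla f|^2).$$
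Let $\eta\to0$. ∎

## 6. Proof of Theorem 2

### Proof of (a)

Rescaling time leaves $\mathcal E/\sigma^2$ unchanged, so we may assume $\rho=1$. Let $\sigma\le1$, fix $\delta>0$, and put $R_1=K+3$.

The function $\omega_+$ is continuous with compact support. So we can choose a smooth $J$, with $J(0)=0$ and with $J',J''$ bounded, such that
$$\omega_++\delta\le4J'\le\omega_++2\delta.$$
Fix $\tau\ge2$ with $\delta^2\tau/8\ge J(R_1)+1$. None of these choices depends on $\sigma$.

By Proposition 4(iii) for the profile $Lr$ and by (F1), every kernel of duration at most $\tau$ satisfies an LSI with constant $C_0=4\tau e^{2L\tau}$. It then also satisfies a Poincaré inequality with constant $C_0$.

For longer durations, write $\mu=P_{s,t}(x_0,\cdot)=\nu P$, with $\nu=P_{s,t-\tau}(x_0,\cdot)$ and $P=P_{t-\tau,t}$. After scaling, Lemma 5 reads
$$\nu(A^{K+\sigma r})\ge\nu(A)\oplus r.\tag{18}$$

**Step 1: overlap of kernels.** Let $w=e^{-J/\sigma^2}$ and $\gamma=\delta^2/(8\sigma^2)$. For $\sigma$ small enough, depending only on $J$ and $\delta$,
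$$4\sigma^2w''+\omega w'=\Big(\frac{J'(4J'-\omega)}{\sigma^2}-4J''\Big)w\ge\gamma w.$$
Put $v(u,r)=1-w(r)+e^{-\gamma u}$, so that $v(0,\cdot)\ge1$. Where $v<1$ we have $e^{-\gamma u}<w$, and so (5) holds.

By Lemma 3, for $|x-y|\le R_1$,
$$\sup_A|P(x,A)-P(y,A)|\le v(\tau,R_1)\le1-\varepsilon,\qquad\varepsilon=\tfrac12e^{-J(R_1)/\sigma^2}.$$
Thus $P(x,\cdot)$ and $P(y,\cdot)$ both dominate $\varepsilon\xi$ for some probability measure $\xi$.

For $f\in C_b^1$ put $V(x)=\big(\varepsilon^{-1}\operatorname{Var}_{P(x,\cdot)}f\big)^{1/2}$. Cauchy–Schwarz gives $|Pf(x)-\xi(f)|\le V(x)$, and likewise at $y$. Hence
$$|Pf(x)-Pf(y)|\le V(x)+V(y)\qquad\text{if }|x-y|\le R_1.\tag{19}$$

**Step 2: Poincaré inequality.** Let $g$ be $Pf$ minus a median of $Pf$ under $\nu$. We claim that for $u>0$,
$$\nu(g\ge2u)\le\tfrac18\,\nu(g\ge u)+2\,\nu(V>u/2).\tag{20}$$
This is clear if $\nu(V>u/2)>\frac14$, since the left side is at most $\frac12$.

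Otherwise consider the closed set $A=\{g\ge2u,\ V\le u/2\}$. By (19),
$$A^{R_1}\subset\{g\ge u\}\cup\{V>u/2\},$$
so $\nu(A^{R_1})\le\frac34<\Phi(1)$. By log-concavity, $\Phi(z-3)/\Phi(z)\le\Phi(-2)/\Phi(1)<\frac18$ for $z\le1$. So (18) with $r=3$ gives $\nu(A)\le\frac18\nu(A^{R_1})$, and (20) follows.

Integrating (20) against $2u\,du$ gives $\frac14\nu(g_+^2)\le\frac18\nu(g_+^2)+8\nu(V^2)$. The same holds for $g_-$, so $\operatorname{Var}_\nu(Pf)\le128\,\nu(V^2)$. Consequently
$$\operatorname{Var}_\mu f=\varepsilon\,\nu(V^2)+\operatorname{Var}_\nu(Pf)\le(1+128/\varepsilon)\,C_0\,\mu(|\nabla f|^2).\tag{21}$$

**Step 3: defective LSI.** Let $f\in C_b^1$ be positive with $\mu(f^2)=1$, and set
$$\psi(r)=\frac{e^{-\tau}r+(1-e^{-\tau})K}{\sigma\sqrt{1-e^{-2\tau}}}.$$
Given $x,y$, write $\psi=\psi(|x-y|)$. Choose a nondecreasing $f^*$ such that $f^*(G)$ has the law of $f$ under $P(y,\cdot)$. Proposition 4(ii), applied to the level sets of $f$, gives
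$$Pf(x)\le\mathbb Ef^*(G+\psi)=\mathbb E\big[f^*(G)e^{\psi G-\psi^2/2}\big]\le\sqrt{P(f^2)(y)}\;e^{\psi^2/2}.$$

The closed set $\{P(f^2)\le2\}$ has $\nu$-measure at least $\frac12$. By (18), the distance to this set is stochastically dominated under $\nu$ by $K+\sigma G_+$. Take for $y$ a nearest point of this set to $x$. Since $\tau\ge2$,
$$\nu\big((Pf)^4\big)\le4\,\mathbb E\exp\Big(\frac{4e^{-2\tau}G^2+4K^2/\sigma^2}{1-e^{-2\tau}}\Big)\le5e^{5K^2/\sigma^2}=:\mathcal N.$$

Now put $g=P(f^2)$, so that $\nu(g)=1$. Apply Jensen's inequality to $\log\big(g(x)^{3/4}/f(y)\big)$ under the probability measure $f(y)^2\nu(dx)P(x,dy)$. Followed by Hölder's inequality, this gives
$$\tfrac34\operatorname{Ent}_\nu(g)-\tfrac12\operatorname{Ent}_\mu(f^2)\le\log\nu\big(g^{3/4}Pf\big)\le\tfrac14\log\mathcal N.$$
Inserting this in (17), we obtain
$$\operatorname{Ent}_\mu(f^2)\le3C_0\,\mu(|\nabla f|^2)+(\log\mathcal N)\,\mu(f^2).\tag{22}$$
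This extends to all $f\in C_b^1$ by homogeneity and by considering $\sqrt{f^2+\eta}$.

**Conclusion.** By (21), (22) and (F6), for small $\sigma$,
$$C^*_\omega(\sigma)\le3C_0+C_0\,\big(2+\log5+5K^2/\sigma^2\big)\big(1+256\,e^{J(R_1)/\sigma^2}\big).$$
Hence $\limsup_{\sigma\to0}\sigma^2\log C_\omega^*(\sigma)\le J(R_1)\le\mathcal E+\delta R_1/2$. Let $\delta\to0$. ∎

### Proof of (b)

Take $d=1$ and $b(x)=\frac12\operatorname{sgn}(x)\,\omega(2|x|)$. This drift has profile $\omega$. Indeed, for $x>0>y$, concavity gives
$$b(x)-b(y)=\tfrac12\big(\omega(2x)+\omega(2|y|)\big)\le\omega(x-y).$$
For $x>y\ge0$, concavity and $\omega(0)\ge0$ give $b(x)-b(y)\le\frac12\omega(2(x-y))\le\omega(x-y)$. The remaining case is symmetric.

The invariant measure is
$$\pi_\sigma(dx)\propto\exp\Big(\frac1{4\sigma^2}\int_0^{2|x|}\omega(r)\,dr\Big)dx.$$
It is the weak limit of $P_{0,t}(0,\cdot)$ by Theorem 1(b). Hence $C_{LS}(\pi_\sigma)\le C_\omega^*(\sigma)$.

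The exponent attains its maximum $\mathcal E/\sigma^2$ at two symmetric nonzero points. For small $\eta>0$, let $f$ be smooth, odd, and equal to $1$ on $[\eta,\infty)$. By Laplace's method, $\operatorname{Var}_{\pi_\sigma}f\to1$ and
$$\limsup_{\sigma\to0}\sigma^2\log\pi_\sigma(f'^2)\le-\mathcal E+\frac14\int_0^{2\eta}\omega(r)\,dr.$$
The LSI implies the Poincaré inequality, so letting $\eta\to0$ proves the claim. ∎

### Proof of (c)

The profile in (2) lies below continuous profiles covered by (a) whose $\mathcal E$ is arbitrarily close to $LR^2/8$. This gives the upper bound.

For the lower bound, fix $R'\in(0,R)$ and let $\omega(r)=\min\{Lr,\ LR'-n(r-R')\}$. Choose $n$ so large that $\omega(R)\le-\rho R$. This profile is concave and vanishes at $0$, so $\omega(r)\le-\rho r$ for $r\ge R$. Every drift with profile $\omega$ therefore satisfies (2), and $\mathcal E\ge LR'^2/8$. Apply (b) and let $R'\uparrow R$. ∎

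## References

[AC] B. Andrews, J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue, *Anal. PDE* 6 (2013).

[BGL14] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[BGL15] D. Bakry, I. Gentil, M. Ledoux, On Harnack inequalities and optimal transportation, *Ann. Sc. Norm. Super. Pisa* 14 (2015).

[BL] D. Bakry, M. Ledoux, Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, *Invent. Math.* 123 (1996).

[BM] F. Barthe, B. Maurey, Some remarks on isoperimetry of Gaussian type, *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000).

[Bob] S. Bobkov, An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space, *Ann. Probab.* 25 (1997).

[Bor] C. Borell, The Brunn–Minkowski inequality in Gauss space, *Invent. Math.* 30 (1975).

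[BS] G. Brunick, S. Shreve, Mimicking an Itô process by a solution of a stochastic differential equation, *Ann. Appl. Probab.* 23 (2013).

[CE] G. Conforti, K. Eichinger, A coupling approach to Lipschitz transport maps, preprint, 2025.

[Co] G. Conforti, Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton–Jacobi–Bellman equations, *Ann. Appl. Probab.* 33 (2023).

[Eb] A. Eberle, Reflection couplings and contraction rates for diffusions, *Probab. Theory Relat. Fields* 166 (2016).

[El] R. Eldan, A two-sided estimate for the Gaussian noise stability deficit, *Invent. Math.* 201 (2015).

[HKR] X. Huang, E. Kopfer, P. Ren, Log-Sobolev inequalities and exponential ergodicity for non-degenerate and degenerate McKean–Vlasov SDEs, arXiv:2501.16092.

[LL] D. Lacker, L. Le Flem, Sharp uniform-in-time propagation of chaos, *Probab. Theory Relat. Fields* 187 (2023).

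[LuW] Lu, Wang, Long-time reverse transportation inequalities for non-globally-dissipative Langevin dynamics, arXiv:2512.18598.

[LW] D. Luo, J. Wang, Exponential convergence in $L^p$-Wasserstein distance for diffusion processes without uniformly dissipative drift, *Math. Nachr.* 289 (2016).

[M23] P. Monmarché, Wasserstein contraction and Poincaré inequalities for elliptic diffusions with high diffusivity, *Ann. H. Lebesgue* 6 (2023).

[M26] P. Monmarché, Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity, arXiv:2603.00773.

[Mi] E. Milman, Isoperimetric and concentration inequalities: equivalence under curvature lower bound, *Duke Math. J.* 154 (2010).

[MRW] P. Monmarché, Z. Ren, S. Wang, Time-uniform log-Sobolev inequalities and applications to propagation of chaos, arXiv:2401.07966.

[MW] P. Monmarché, S. Wang, Logarithmic Sobolev inequalities for non-equilibrium steady states, arXiv:2309.07858.

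[PP] A. Porretta, E. Priola, Global Lipschitz regularizing effects for linear and nonlinear parabolic equations, *J. Math. Pures Appl.* 100 (2013).

[St] V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).

[SV] D. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[W97] F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, *Probab. Theory Relat. Fields* 109 (1997).

[W20] F.-Y. Wang, Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature, *Potential Anal.* 53 (2020).
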